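\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Lt}{\widetilde L}
\newcommand{\la}{\langle}
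\newcommand{\ra}{\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[A short proof of entropy wave stability for the Landau equation]
{A short proof of the nonlinear stability and optimal decay of the planar entropy wave for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Huang, Li and Xu proved that weak planar entropy waves of the Landau equation with Coulomb interaction are stable in $\R\times\T^2$. Perturbations decay like $(1+t)^{-1/2}$, and their non-zero modes like $\exp(-ct^{2/3})$. We give a short proof of this theorem under weaker hypotheses. It rests on one time-weighted energy inequality for a linear equation, in which the anti-derivative and the Gaussian-weighted norm of the perturbation may grow at the same rate. The absence of a spectral gap then costs no decay, and the coupled diffusion waves of the original proof are not needed. The nonlinear problem is solved by a global contraction in $H^2_xL^2_\xi$, with no velocity or time derivatives in the energy.
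\end{abstract}

\subjclass[2020]{35Q84, 35Q20, 35B35, 35B40}
\keywords{Landau equation, planar entropy wave, optimal decay rate, stretched exponential decay}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
We consider the Cauchy problem for the Landau equation
\begin{equation}\label{landau}
\p_tf+\xi\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $x\in\Omega=\R\times\T^2$, $\T=\R/\mathbb Z$, $\xi\in\R^3$, and $Q$ is the Coulomb collision operator
\[
Q(f,g)=\nabla_\xi\cdot\int_{\R^3}\phi(\xi-\xi_*)\{f(\xi_*)\nabla g(\xi)-g(\xi)\nabla f(\xi_*)\}\,d\xi_*,
\qquad \phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
We absorb the gas constant into the temperature and write
\[
M_{[\rho,u,\theta]}=\rho\,(2\pi\theta)^{-3/2}e^{-|\xi-u|^2/(2\theta)},\qquad \mu=M_{[1,0,1]}.
\]
As $x_1\to\pm\infty$, the datum approaches two Maxwellians $M_{[\rho_\pm,0,\theta_\pm]}$ that have the same pressure and are close to $\mu$:
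\[
\rho_-\theta_-=\rho_+\theta_+=:p,\qquad \delta:=\sum_\pm\big(|\rho_\pm-1|+|\theta_\pm-1|\big)\ll1 .
\]

\subsection{The micro-macro decomposition}
With $F=f/\sqrt\mu$ and $\Gamma(a,b)=\mu^{-1/2}Q(\sqrt\mu\,a,\sqrt\mu\,b)$, the equation becomes
\begin{equation}\label{eqF}
(\p_t+\xi\cdot\nabla_x)F=\Gamma(F,F).
\end{equation}
Let $P$ be the orthogonal projection of $L^2_\xi$ onto the space $\cN\simeq\R^5$ with orthonormal basis
\[
e_0=\frac{5-|\xi|^2}{\sqrt{10}}\sqrt\mu,\qquad e_i=\xi_i\sqrt\mu\quad(i=1,2,3),\qquad e_4=\frac{|\xi|^2}{\sqrt{15}}\sqrt\mu .
\]
The vector $PF$ encodes the conserved quantities $(\rho,j,E)=\int(1,\xi,\frac12|\xi|^2)f\,d\xi$, and $P\Gamma(a,a)=0$. For $\theta$ near $1$ put
\[
\cM_\theta=\mu^{-1/2}M_{[p/\theta,0,\theta]},\qquad
L_\theta b=-\Gamma(\cM_\theta,b)-\Gamma(b,\cM_\theta),\qquad
Lb=-\Gamma(\sqrt\mu,b)-\Gamma(b,\sqrt\mu).
\]
Let $P_\theta b$ be the unique function of the form $(\alpha+\beta\cdot\xi+\gamma|\xi|^2)\cM_\theta$ such that $PP_\theta b=Pb$. Then
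\[
\Gamma(\cM_\theta,\cM_\theta)=0,\qquad L_\theta P_\theta=0,\qquad PL_\theta=P_\theta L_\theta=0 .
\]
The splitting $b=P_\theta b+(I-P_\theta)b$ is that of Liu, Yang and Yu \cite{LYY}. We take it at a prescribed Maxwellian, so it is linear. The Euler flux $A_\theta=P\xi_1P_\theta$ sends $(\rho,j,E)$ to $(j_1,(\frac23E,0,0),\frac52\theta j_1)$. In the basis $(e_i)$ this reads
\begin{equation}\label{A}
A_\theta y=\sqrt{5/3}\,\Big(\sqrt{3/2}\,(1-\theta)y_1,\ y_4,\ 0,\ 0,\ \theta y_1\Big).
\end{equation}

\subsection{The entropy wave}
From now on $\tau=1+t$, and a prime means $\p_1=\p_{x_1}$. Since $P\xi_1\cM_\theta=pe_1$ does not depend on $\theta$, Lemma \ref{lem:inverse} defines the Burnett function and the heat conductivity,
\[
G_\theta=-L_\theta^{-1}(\xi_1\p_\theta\cM_\theta),\qquad
\kappa(\theta)=-\int\tfrac12|\xi|^2\xi_1\sqrt\mu\,G_\theta\,d\xi>0 .
\]
As $G_\theta$ is odd in $\xi$ and $PG_\theta=0$, the flux $P\xi_1G_\theta$ has components $(\rho,j,E)=(0,0,-\kappa(\theta))$.

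Let $\check\rho=\check\rho(x_1/\sqrt\tau)$ be the self-similar solution, with limits $\rho_\pm$, of the nonlinear diffusion equation
\begin{equation}\label{profile}
\p_t\check\rho+\check j'=0,\qquad \check j=\frac{2\kappa(\Theta)}{5\Theta}\,\Theta',\qquad \Theta=\frac p{\check\rho}.
\end{equation}
It is classical \cite{vDP,HXY} that this solution exists and that, for all $k,l\ge0$,
\begin{equation}\label{gauss}
|\p_t^l\p_1^k(\Theta-\theta_\pm)|\le C_{kl}\,|\theta_+-\theta_-|\,\tau^{-l-k/2}e^{-cx_1^2/\tau}\qquad(\pm x_1\ge0).
\end{equation}
The \emph{viscous entropy wave} is
\[
\check M=M_{[\check\rho,\check u,\check\theta]},\qquad \check u=(\check j/\check\rho,0,0),\qquad\check\theta=\Theta-|\check u|^2/3 .
\]
It satisfies $P(\check M/\sqrt\mu)=P\cM_\Theta+\check je_1$. This is the wave of \cite{DHLX}, whose temperature and conductivity are $\frac32\theta$ and $\frac23\kappa$.

\subsection{Literature review}
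Guo \cite{Guo} constructed global solutions of the Landau equation near $\mu$ on the torus, and Strain and Guo \cite{SG} proved their stretched exponential decay. Frameworks without velocity derivatives appear in \cite{CM,DLSS}.

For contact waves, Liu and Xin \cite{LX} treated artificial viscosity. Huang, Matsumura and Xin \cite{HMX} and Huang, Xin and Yang \cite{HXY} treated physical viscosity. The latter paper covers the cutoff Boltzmann equation and perturbations of non-zero mass. It removes the mass by diffusion waves, as in \cite{Liu}, and lets the energy of the anti-derivative grow like $\tau^{1/2}$. We use both devices. For the Navier--Stokes equations, the rate $\tau^{-1/2}$ was obtained in \cite{LWX} on the line and in \cite{DHLX0} on $\R\times\T^2$. More recently, Li and Liu \cite{LL} allowed large perturbations on the line and proved a matching lower bound, and \cite{HLWX,LL2} treat the whole space.

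For the Landau equation, Duan, Yang and Yu \cite{DYY} proved one-dimensional stability without a rate. The theorem discussed here is due to Duan, Huang, Li and Xu \cite{DHLX}. Theirs is the only earlier proof that we know.

\subsection{Norms and rough version of the main theorem}
Let $\sigma=\phi*\mu$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. For functions of $\xi$ we use the $L^2$ norm $|\cdot|_2$ and
\[
|b|_\sigma^2=\int\big(\sigma\nabla b\cdot\nabla b+\tfrac14\,\sigma\xi\cdot\xi\,b^2\big)\,d\xi,\qquad
|S|_*=\sup_{|b|_\sigma\le1}\la S,b\ra,\qquad |b|_\flat=|\la\xi\ra^{-1}b|_2 .
\]
The first two define a Hilbert space $H_\sigma$ and its dual $H_\sigma^*$. The $L^2(\Omega)$ norms with values in $L^2_\xi$, $H_\sigma$, $H^*_\sigma$ are $\|\cdot\|$, $\|\cdot\|_\sigma$, $\|\cdot\|_*$. The corresponding $H^2(\Omega)$ norms are $\|\cdot\|_{H^2}$, $\|\cdot\|_{H^2,\sigma}$, $\|\cdot\|_{H^2,*}$. We also put
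\[
\|h\|_\tau^2=\|h\|^2+\tau\|\nabla_xh\|^2+\tau\|\nabla_x^2h\|^2,
\]
and define $\|\cdot\|_{\tau,\sigma}$ and $\|\cdot\|_{\tau,*}$ likewise. The zero and non-zero modes are $\bar h=\int_{\T^2}h\,dx_2dx_3$ and $h_{\ne}=h-\bar h$.

\begin{Thm}[Rough version]
If the wave is weak and $f_0\ge0$ is close to $\check M(0)$, then \eqref{landau} has a unique global solution $f\ge0$. In $L^\infty_xL^2_\xi$, the function $(f-\check M)/\sqrt\mu$ is $O(\tau^{-1/2})$ and its non-zero mode is $O(e^{-ct^{2/3}})$.
\end{Thm}

The precise statement is Theorem \ref{main}. Remark \ref{rem:compare} checks that it contains the main theorem of \cite{DHLX}.

\subsection{Difficulties and strategies}
There are two obstacles. First, the coefficients of the linearized Euler system have gradients of size $\delta\tau^{-1/2}$, whereas Gr\"onwall's inequality tolerates only $\delta\tau^{-1}$. Second, $|\cdot|_\sigma$ does not control $|\cdot|_2$.

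In \cite{DHLX} the second obstacle is met by splitting velocities at $|\xi|\sim\tau^{1/10}$, which loses a factor $\tau^{1/10}$. To pay for this, the ansatz is improved by solving a nonlinear hyperbolic-parabolic system for coupled diffusion waves. A nonlinear bootstrap is then closed with six energy functionals, containing up to three derivatives in $(t,x,\xi)$. We proceed as follows.

\begin{enumerate}
\item \emph{Only a linear equation is estimated.} The quadratic term and the error of the simplest ansatz are both of size $\tau^{-3/4}$ in $L^2_x$. One linear estimate admits all sources of this size whose macroscopic part is the derivative of a function of the same size. The nonlinear problem then needs only a product inequality.

\item \emph{The interpolation in velocity loses nothing.} We split at $|\xi|=\eta\tau$ with $\eta$ small. Low velocities are absorbed by the dissipation, and high velocities produce an integrable coefficient in Gr\"onwall's inequality. The weighted norm may therefore grow, and we carry it alongside the anti-derivative in a single functional.

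\item \emph{A derivative that commutes with the Euler operator.} The cancellations that remove the first obstacle were found in \cite{DHLX0,DHLX}, through a change of unknowns and suitable multipliers at each order. We obtain them all from one commutation relation (Lemma \ref{lem:euler}).
\end{enumerate}

No estimate from \cite{DHLX} is used. Besides \eqref{gauss} and textbook analysis, we quote only the standard inequalities \eqref{coercive} and \eqref{trilinear}, which concern the velocity variable alone.

\subsection{Notations}
The pairings in $\xi$ and in $(x,\xi)$ are $\la\cdot,\cdot\ra$ and $(\cdot,\cdot)$. We set $w=e^{q|\xi|^2}$. The positive constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, may depend on $q$ but not on $t$, $\delta$ or the data. We often use Poincar\'e's inequality $\|h_{\ne}\|\lesssim\|\nabla_xh_{\ne}\|$, which holds for each velocity norm.

Section \ref{sec2} reduces the theorem to a linear estimate and to the decay of the non-zero modes. The former is proved in Sections \ref{sec3} and \ref{sec4}, the latter in Section \ref{sec5}. The appendix collects facts on the collision operator.

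\section{Construction of the ansatz and the main theorem}\label{sec2}

Let $K(x_1)=(4\pi)^{-1/2}e^{-x_1^2/4}$ and $F_0=f_0/\sqrt\mu$. We assume that there are $\mathbf m\in\cN$ and $V_0\in L^2(\R;\cN)$ such that
\begin{equation}\label{mass}
P\big(\bar F_0-\check M(0)/\sqrt\mu\big)=\mathbf mK+V_0' .
\end{equation}
For integrable perturbations, $\mathbf m$ is the excess of mass, momentum and energy. The size of the data is
\begin{equation}\label{eps}
\eps=\delta+|\mathbf m|+\|V_0\|+\big\|w\,(f_0-\check M(0))/\sqrt\mu\big\|_{H^2}.
\end{equation}
Decreasing $q$ only weakens the assumption that $\eps$ is small. We thus suppose $0<2q\le q_0$, with $q_0$ as in Lemma \ref{lem:weight}.

\subsection{Diffusion waves carrying the initial mass}
Let $\lambda_0=0$ and $\lambda_\pm=\pm\sqrt{5\theta_\pm/3}$. By \eqref{A}, every $A_\theta$ annihilates $e_0,e_2,e_3$, and $A_{\theta_\pm}$ has an eigenvector $e_1\pm e_4+O(\delta)$ with eigenvalue $\lambda_\pm$. Hence $\mathbf m=\mathbf m_-+\mathbf m_0+\mathbf m_+$, where
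\[
A_\theta\mathbf m_0=0,\qquad A_{\theta_\pm}\mathbf m_\pm=\lambda_\pm\mathbf m_\pm,\qquad|\mathbf m_i|\lesssim|\mathbf m| .
\]
Define
\[
K_i=\tau^{-1/2}K\Big(\frac{x_1-\lambda_it}{\sqrt\tau}\Big),\qquad d=\sum_{i\in\{-,0,+\}}\mathbf m_iK_i,\qquad
h^a=P_\Theta(\check je_1+d)+\Theta'G_\Theta .
\]
We look for a solution in the form $F=\cM_\Theta+h^a+h$. Since $L_\Theta h^a=-\xi_1\p_1\cM_\Theta$, equation \eqref{eqF} is equivalent to
\begin{equation}\label{eqh}
(\p_t+\xi\cdot\nabla_x+L_\Theta)h=S^a+\Gamma(h^a+h,h^a+h),\qquad
S^a=-\p_t\cM_\Theta-(\p_t+\xi_1\p_1)h^a .
\end{equation}
For a function $a(t,x_1,\xi)$, write $a\in\cO_n$ if
\[
\|\la\xi\ra^Nw\,\p_1^ka\|_\sigma\le C_{k,N}\,\eps\,\tau^{\frac14-\frac{n+k}2}\qquad\text{for all }k,N\ge0 .
\]

\begin{Lem}\label{lem:ansatz}
The functions $h^a$ and $\check M/\sqrt\mu-\cM_\Theta$ are in $\cO_1$. Moreover $S^a\in\cO_2$, and $PS^a=\p_1r^a$ for an $\cN$-valued $r^a\in\cO_2$.
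\end{Lem}

\begin{proof}
By Lemma \ref{lem:inverse}, used with the weight $w^2$, the function $G_\theta$ is smooth in $\theta$ in the required velocity norms. So are $\cM_\theta$ and $P_\theta e_i$. Also, $\check M/\sqrt\mu-\cM_\Theta$ is a smooth function of $(\Theta,\Theta')$ that vanishes when $\Theta'=0$. All claims but the last now follow from \eqref{gauss} and $\p_tK_i=-\lambda_iK_i'+K_i''$. Next,
\[
-PS^a=\Big[\p_t(P\cM_\Theta+\check je_1)+(\check jA_\Theta e_1+\Theta'P\xi_1G_\Theta)'\Big]+\p_td+(A_\Theta d)' .
\]
By \eqref{profile}, the bracket has mass component $\p_t\check\rho+\check j'=0$ and energy component $(\frac52\Theta\check j-\kappa(\Theta)\Theta')'=0$. It therefore equals $\p_t\check j\,e_1$, and we can take
\[
-r^a=\frac{2\kappa(\Theta)}{5\Theta}\,\p_t\Theta\,e_1+\sum_i\mathbf m_iK_i'+\sum_\pm(A_\Theta-A_{\theta_\pm})\mathbf m_\pm K_\pm .
\]
The first two terms are in $\cO_2$. The last is $O(\eps e^{-ct})$ in every $H^k(\R)$, because $\Theta-\theta_\pm$ is exponentially small where $\pm x_1\ge|\lambda_\pm|t/2$, and $K_\pm$ is exponentially small elsewhere.
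\end{proof}

\subsection{Main result}
By a \emph{solution} on $[0,T]$ we mean a distributional solution with
\[
F-\cM_\Theta\in L^\infty(0,T;H^2_xL^2_\xi)\cap L^2(0,T;H^2_xH_\sigma).
\]

\begin{Thm}\label{main}
Let $q>0$. There are $\eps_*,c,C>0$ with the following property. If $f_0\ge0$ satisfies \eqref{mass} and $\eps\le\eps_*$, then \eqref{landau} has a unique global solution. It is nonnegative, and for all $t\ge0$
\begin{align}
\Big\|\frac{f-\check M}{\sqrt\mu}\Big\|_{L^\infty_xL^2_\xi}&\le C\eps\,(1+t)^{-1/2},\label{rate}\\
\Big\|\Big(\frac{f-\check M}{\sqrt\mu}\Big)_{\ne}\Big\|_{L^\infty_xL^2_\xi}&\le C\eps\,e^{-ct^{2/3}}.\label{stretched}
\end{align}
If $\mathbf m\ne0$, the left side of \eqref{rate} is at least a positive multiple of $t^{-1/2}$ for all large $t$.
\end{Thm}

\begin{Rem}\label{rem:compare}
Theorem \ref{main} contains \cite[Theorem 2.3]{DHLX}. There the end states lie within $O(|\theta_+-\theta_-|)$ of the reference state \cite[Remark 1.1]{DHLX}, so our $\delta$ is comparable to the wave strength. The perturbation of the conserved quantities is $O(\eps_0)$ in $L^1$. Their ansatz at $t=0$ is thus the wave plus translates of $K$, by bounded distances, with amplitudes $O(\eps_0)$. Their hypothesis $\cE_{1,\omega}(0)\le C\eps_0^2$ bounds, among other things, the following three quantities by $C\eps_0$ (see \cite[Remark 2.2]{DHLX}).
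\begin{itemize}
\item The $L^2$ norm of the anti-derivative of the averaged conserved quantities minus the ansatz. This gives \eqref{mass} with $|\mathbf m|+\|V_0\|\lesssim\eps_0$, since two translates of $K$ differ by the derivative of a Schwartz function.
\item The $H^2$ distance from the fluid variables of $f_0$ to the ansatz.
\item The Gaussian-weighted $H^2_xL^2_\xi$ norm of $(f_0-M-\bar G_0)/\sqrt\mu$. Here $M$ is the local Maxwellian of $f_0$, and $\bar G_0$ is a combination of Burnett functions with coefficients $O(\delta+\eps_0)$ in $H^2$.
\end{itemize}
For $q\le q_0$, Maxwellians and Burnett functions are smooth in the fluid variables in the weighted norms (Lemma \ref{lem:inverse}). After decreasing $q$ we get $\eps\lesssim\eps_0+\delta$. Then \eqref{rate} and \eqref{stretched} give the estimates of \cite{DHLX}, with $\eps_0+\delta$ in place of $(\eps_0+\delta)^{1/2}$.

In \cite{DHLX} one component of the excess mass is normalized to zero by translating the wave by some $x_0$, with $|x_0|\,|\theta_+-\theta_-|\lesssim\eps_0$. We do not need this. If the hypothesis is read for the translated wave, the conclusion holds for both waves, since by \eqref{gauss} they differ by $O(\eps_0\tau^{-1/2})$. The auxiliary bounds on higher derivatives in \cite[Theorem 2.4]{DHLX} are neither used nor reproved here.
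\end{Rem}

\subsection{The linear and bilinear estimates}
Define Banach spaces $X$ and $Y$ by
\begin{align*}
\|h\|_X^2&=\sup_{t\ge0}\ \tau^{-1/2}\Big\{\|wh(t)\|_{H^2}^2+\tau\|h(t)\|_\tau^2+\int_0^t\big(\|wh\|_{H^2,\sigma}^2+\|h\|_{\tau,\sigma}^2\big)\,ds\Big\},\\
\|S\|_Y^2&=\sup_{t\ge0}\ \tau^{-1/2}\int_0^t\big(\|wS\|_{H^2,*}^2+\tau\|S\|_{\tau,*}^2\big)\,ds ,
\end{align*}
where $\tau=1+s$ inside the integrals. By \eqref{coercive}, $|b|_2+|b|_*\lesssim|\la\xi\ra b|_\sigma$. Hence
\begin{equation}\label{OXY}
\|a\|_X\lesssim\eps\quad\text{if }a\in\cO_1,\qquad\qquad\|a\|_Y\lesssim\eps\quad\text{if }a\in\cO_2 .
\end{equation}

\begin{Prop}[Linear estimate]\label{prop:linear}
Let $\delta$ be small. Suppose that $P\bar h_0=V_0'$ and $P\bar S=r'$, where $V_0(x_1)$ and $r(t,x_1)$ take values in $\cN$, and that
\[
B:=\|wh_0\|_{H^2}+\|V_0\|+\|S\|_Y+\|r\|_Y<\infty .
\]
Then the problem
\begin{equation}\label{linear}
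(\p_t+\xi\cdot\nabla_x+L_\Theta)h=S,\qquad h(0)=h_0,
\end{equation}
has a unique solution $h\in X$. It satisfies $P\bar h=V'$ and $\|h\|_X+\sup_t\tau^{-1/4}\|V(t)\|\le CB$.
\end{Prop}

\begin{Prop}[Bilinear estimate]\label{prop:bilinear}
We have $\|a(t)\|_{L^\infty_xL^2_\xi}\lesssim\tau^{-1/2}\|a\|_X$ and $\|\Gamma(a,b)\|_Y\lesssim\|a\|_X\|b\|_X$.
\end{Prop}

\begin{proof}
For functions with values in any Hilbert space, Sobolev's and Poincar\'e's inequalities give
\[
\|a\|_{L^\infty_x}\lesssim\|\bar a\|^{1/2}\|\bar a'\|^{1/2}+\|a_{\ne}\|_{H^2}\lesssim\tau^{-1/4}\|a\|_\tau,\qquad
\|\nabla_xa\|_{L^4_x}\lesssim\tau^{-1/2}\|a\|_\tau .
\]
Leibniz's rule, \eqref{trilinear} and \eqref{wtrilinear} then yield
\[
\|\Gamma(a,b)\|_{\tau,*}\lesssim\tau^{-1/4}\|a\|_\tau\|b\|_{\tau,\sigma},\qquad
\|w\Gamma(a,b)\|_{H^2,*}\lesssim\|a\|_{H^2}\|wb\|_{H^2,\sigma}.
\]
Both claims follow from $\|a\|_{H^2}\lesssim\|a\|_\tau\le\tau^{-1/4}\|a\|_X$.
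\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{stretched} is proved in Section \ref{sec5}. We derive everything else from the two propositions.

\emph{Step 1. Existence and decay.} Put $h_0=F_0-\cM_\Theta(0)-h^a(0)$. By \eqref{mass}, \eqref{eps} and Lemma \ref{lem:ansatz}, we have $P\bar h_0=V_0'$ and $\|wh_0\|_{H^2}\lesssim\eps$. For $h\in X$, let $\Psi(h)$ solve \eqref{linear} with $S$ equal to the right side of \eqref{eqh}. Since $P\Gamma(a,a)=0$, we may take $r=r^a$, and $r=0$ for the difference of two such problems. By \eqref{OXY} and the propositions,
\begin{align*}
\|\Psi(h)\|_X&\le C_1\eps+C(\eps+\|h\|_X)^2,\\
\|\Psi(h_1)-\Psi(h_2)\|_X&\le C(\eps+\|h_1\|_X+\|h_2\|_X)\|h_1-h_2\|_X .
\end{align*}
For small $\eps$, $\Psi$ is a contraction of the ball of radius $2C_1\eps$. Its fixed point gives a global solution $F=\cM_\Theta+h^a+h$ with
\begin{equation}\label{sol}
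\|h\|_X+\|F-\check M/\sqrt\mu\|_X+\sup_t\tau^{-1/4}\|V(t)\|\lesssim\eps .
\end{equation}
Proposition \ref{prop:bilinear} now gives \eqref{rate}.

\emph{Step 2. Uniqueness.} We have $|F-\sqrt\mu|_2\lesssim\eps$ for all $(t,x)$. So \eqref{trilinear} and \eqref{garding}, with weight $1$, imply
\begin{equation}\label{gardingF}
(\Gamma(F,z),z)\le-c\|z\|_\sigma^2+C\|z\|^2 .
\end{equation}
If $F_1$ is any solution with the same datum, then $z=F_1-F$ solves $(\p_t+\xi\cdot\nabla_x)z=\Gamma(F,z)+\Gamma(z,F_1)$. Lemma \ref{lem:cauchy}(a) gives
$\ddt\|z\|^2\le C(1+\|F_1\|^2_{L^\infty_xH_\sigma})\|z\|^2$. The coefficient is locally integrable, so $z=0$.

\emph{Step 3. Nonnegativity.} Let $F_-=\min(F,0)$. On $\{F<0\}$, both $|F|$ and $\cM_\Theta$ are at most $|h^a+h|$, and $\nabla_\xi\cM_\Theta=(\frac12-\Theta^{-1})\xi\cM_\Theta$. Hence
\[
\|F_-\|\le\|h^a+h\|,\qquad\|F_-\|_\sigma\lesssim\|h^a+h\|_\sigma .
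\]
We may therefore test \eqref{eqF} with $F_-$: mollify in $(t,x)$, apply the chain rule under cutoffs in $x_1$ and $\xi$, and then remove the mollification and the two cutoffs in this order. Since $\Gamma(F,\cdot)$ is a second-order differential operator in divergence form, $(\Gamma(F,F),F_-)=(\Gamma(F,F_-),F_-)$. By \eqref{gardingF}, $\ddt\|F_-\|^2\le C\|F_-\|^2$, and $F_-=0$.

\emph{Step 4. The lower bound.} Choose $i$ with $\mathbf m_i\ne0$, and $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Integrate
$P(\bar F-\check M/\sqrt\mu)=d+V'$
against $\chi\big((x_1-\lambda_it)/(\Lambda\sqrt\tau)\big)$. As $t\to\infty$, the contribution of $d$ tends to $\mathbf m_i\int K(y)\chi(y/\Lambda)\,dy$. That of $V'$ is $O(\eps\Lambda^{-1/2})$ by \eqref{sol}. For a fixed large $\Lambda$, the integral is thus eventually at least $|\mathbf m_i|/2$ in modulus. It is also at most $C\Lambda\sqrt\tau$ times the left side of \eqref{rate}.
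\end{proof}

\section{Stability analysis}\label{sec3}

In this section and the next, the data are as in Proposition \ref{prop:linear}, and $h$ is the solution of \eqref{linear} given by Lemma \ref{lem:cauchy}(b). Thus $wh\in C_tH^2_xL^2_\xi\cap L^2_{t,\rm loc}H^2_xH_\sigma$.

\subsection{Reformulated system}
Put $\Pt=P_\Theta-P$ and $\Lt=L_\Theta-L$. These operators depend smoothly on $(p,\Theta)$ and vanish at $(1,1)$. By \eqref{gauss} and \eqref{wtrilinear}, for all $k,l,N\ge0$ and $i=0,1$,
\begin{equation}\label{coeff}
|\la\xi\ra^Nw\,(\p_t^l\p_1^k\Pt)b|_\sigma\lesssim\delta\tau^{-l-k/2}|Pb|_2,\qquad
|w^i(\p_1^k\Lt)b|_*\lesssim\delta\tau^{-k/2}|w^ib|_\sigma .
\end{equation}
Define the anti-derivative and the microscopic part of the zero mode by
\[
V=V_0+\int_0^t(r-P\xi_1\bar h)\,ds,\qquad g=(I-P_\Theta)\bar h .
\]
Averaging \eqref{linear} and applying $P$ shows that $V'=P\bar h$. Hence
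\begin{equation}\label{decomp}
h=P_\Theta V'+g+h_{\ne},\qquad Pg=0 .
\end{equation}
The definition of $V$, and $I-P_\Theta$ applied to the averaged equation, give
\begin{align}
\p_tV+A_\Theta V'&=r-P\xi_1g,\label{eqV}\\
\p_tg+Lg+(I-P)\xi_1(V''+g')&=\cR,\label{eqg}
\end{align}
where
\[
\cR=(I-P_\Theta)\bar S-\Lt g-(\p_t\Pt)\bar h+\Pt(\xi_1\bar h')-(I-P)\xi_1(\Pt\bar h)' .
\]
Locally in time we have $V\in C_tH^3$, $\p_tV\in L^2_tH^2$ and $\p_tg\in L^2_tH^1_xH^*_\sigma$. This justifies the energy identities for $V$ and $g$ below.

The energy, the dissipation and the size of the source are
\begin{align*}
\cE&=\|V\|^2+\|wh\|_{H^2}^2+\tau\|h\|_\tau^2,\\
\cD&=\tau^{-1}\|V\|^2+\|wh\|_{H^2,\sigma}^2+\tau\|g\|_\sigma^2+\tau^2\|g'\|_\sigma^2+\tau^2\|\nabla_x^2h\|_\sigma^2,\\
\cS&=\|wS\|_{H^2,*}^2+\tau\|S\|_{\tau,*}^2+\tau\|r\|_\tau^2 .
\end{align*}
We collect error terms in
\[
\cK=\delta\cD+\cS^{1/2}\cD^{1/2}+\cS .
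\]
From $\|\nabla_xh\|_\sigma^2\lesssim\|h\|_\sigma\|\nabla_x^2h\|_\sigma$ and \eqref{coeff} we get
\begin{equation}\label{sizes}
\|\nabla_x^kh\|_\sigma+\|\p_1^kg\|_\sigma+\|\p_1^{k+1}V\|\lesssim\tau^{-k/2}\cD^{1/2}\qquad(k=0,1,2).
\end{equation}
In particular $\|h\|^2_{\tau,\sigma}\lesssim\cD$. For $k=0,1$, the definition of $\cD$ gives a better bound for $g$. Using that bound for $\Lt g$, and \eqref{sizes} for the terms of $\cR$ containing $\bar h$, we obtain from \eqref{coeff}
\begin{equation}\label{remainder}
\|\p_1^kg\|_\sigma\le\tau^{-\frac{k+1}2}\cD^{1/2},\qquad
\|\p_1^k\cR\|_*+\|\p_1^kr\|\lesssim\tau^{-\frac{k+1}2}\big(\delta\cD^{1/2}+\cS^{1/2}\big)\qquad(k=0,1).
\end{equation}

\subsection{Estimates of the zero mode}
For $U=U(t,x_1)$ with values in $\cN$, write $[U]_k=\sum_{i\le k}\tau^{(i-k)/2}\|\p_1^iU\|$.

\begin{Lem}\label{lem:euler}
There are time-dependent quadratic forms $\cQ_0,\cQ_1,\cQ_2$ with
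\begin{equation}\label{Qk}
\big|\cQ_k(U)-\|\p_1^kU\|^2\big|\lesssim\delta[U]_k^2
\end{equation}
such that every solution of $\p_tU+A_\Theta U'=Z$ satisfies
\begin{align}
\frac12\ddt\cQ_0(U)&\le(U,Z)+C\delta\big(\tau^{-1}\|U\|^2+\|U\|\|Z\|\big),\label{Q0}\\
\frac12\ddt\cQ_k(U)&\le-(\p_1^{k+1}U,\p_1^{k-1}Z)+C\delta\big(\tau^{-1}[U]_k^2+[U]_{k+1}[Z]_{k-1}\big)\qquad(k=1,2).\label{Q12}
\end{align}
\end{Lem}

\begin{proof}
For $y=(y_0,\dots,y_4)$ define
\begin{gather*}
\mathsf Ty=y+\sqrt{3/2}\,(1-\Theta^{-1})\,y_4e_0,\\
\mathcal Ay=\sqrt{5/3}\,(0,\,y_4',\,0,\,0,\,\Theta y_1'),\qquad
\mathsf Dy=(y_0',\,y_4',\,y_2',\,y_3',\,\Theta y_1').
\end{gather*}
By \eqref{A}, $\mathsf TA_\Theta\p_1=\mathcal A\mathsf T$. On the components $(y_1,y_4)$ the operator $\mathcal A$ is a constant multiple of $\mathsf D$, and on the others it vanishes. Hence
\[
\mathsf D\mathcal A=\mathcal A\mathsf D .
\]
Both operators are skew-symmetric for the inner product
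$(y,z)_\Theta=\int(\sum_{i\le3}y_iz_i+\Theta^{-1}y_4z_4)\,dx_1$.

Put $U_{[k]}=\mathsf D^k\mathsf TU$ and $\cQ_k(U)=(U_{[k]},U_{[k]})_\Theta$. Let $J$ be the matrix that exchanges $y_1$ and $y_4$. By \eqref{gauss},
\begin{equation}\label{expand}
U_{[k]}=J^k\p_1^kU+\sum_{i\le k}a_{ki}\,\p_1^iU,\qquad|a_{ki}|+\tau|\p_ta_{ki}|\lesssim\delta\tau^{(i-k)/2}\qquad(k\le3).
\end{equation}
This gives \eqref{Qk}. The commutation relation gives
\[
\p_tU_{[k]}+\mathcal AU_{[k]}=Z_{[k]}+\sum_{i\le k}(\p_ta_{ki})\,\p_1^iU .
\]
Since $\mathcal A$ is skew-symmetric and $|\p_t\Theta|\lesssim\delta\tau^{-1}$, it follows that
\[
\frac12\ddt\cQ_k(U)\le(U_{[k]},Z_{[k]})_\Theta+C\delta\tau^{-1}[U]_k^2 .
\]
For $k=0$ this implies \eqref{Q0}. For $k\ge1$, write $(U_{[k]},Z_{[k]})_\Theta=-(U_{[k+1]},Z_{[k-1]})_\Theta$ and use \eqref{expand}, noting that $J^{k+1}=J^{k-1}$ is orthogonal.
\end{proof}

\begin{Lem}\label{lem:zero}
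For $k=0,1$, the functional $\cH_k=\cQ_{k+1}(V)+\|\p_1^kg\|^2$ satisfies
\[
\ddt\cH_k+c\|\p_1^kg\|_\sigma^2\le C\tau^{-k-1}\cK .
\]
\end{Lem}

\begin{proof}
Apply \eqref{Q12} to \eqref{eqV}, with $Z=r-P\xi_1g$. By \eqref{sizes} and \eqref{remainder},
\[
\tau^{-1/2}[V]_{k+1}\le[V]_{k+2}\lesssim\tau^{-\frac{k+1}2}\cD^{1/2},\qquad[Z]_k\lesssim\tau^{-\frac{k+1}2}(\cD^{1/2}+\cS^{1/2}).
\]
Hence
\[
\frac12\ddt\cQ_{k+1}(V)\le(\p_1^{k+2}V,\xi_1\p_1^kg)+C\tau^{-k-1}\cK .
\]
Next apply $\p_1^k$ to \eqref{eqg} and test with $\p_1^kg$. We have $Pg=0$ and $(\xi_1\p_1^{k+1}g,\p_1^kg)=0$. So \eqref{coercive} and \eqref{remainder} give
\[
\frac12\ddt\|\p_1^kg\|^2+c\|\p_1^kg\|_\sigma^2\le-(\xi_1\p_1^{k+2}V,\p_1^kg)+C\tau^{-k-1}\cK .
\]
The coupling terms cancel in the sum.
\end{proof}

For the anti-derivative itself we use the usual Chapman--Enskog corrector. Put
\[
\varphi_i=L^{-1}(I-P)\xi_1e_i,\qquad\Phi b=\sum_{i=0}^4\la b,\varphi_i\ra e_i,\qquad W=V-\Phi g .
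\]
By Lemma \ref{lem:inverse}, $|w\varphi_i|_\sigma<\infty$. Therefore $|\Phi b|\lesssim|b|_*$ and $|\Phi b|+|\Phi(\xi_1b)|\lesssim|b|_\flat$.

\begin{Lem}\label{lem:W}
We have $\ddt\cQ_0(W)\le C\cK+C\tau^{-1}\cE^{1/2}\cD^{1/2}$.
\end{Lem}

\begin{proof}
Note that $\Phi P=0$ and $\Phi Lg=P\xi_1g$. The map $\mathsf By=\Phi(\xi_1y)$ on $\cN$ has the symmetric nonnegative matrix $\la L\varphi_j,\varphi_i\ra$. Subtracting $\Phi$ applied to \eqref{eqg} from \eqref{eqV}, we find
\[
\p_tW+A_\Theta W'=\mathsf BW''+(r-\Phi\cR)+Z_1,\qquad Z_1=\Phi(\xi_1g')-A_\Theta\Phi g'+\mathsf B\Phi g'' .
\]
By \eqref{sizes} and \eqref{remainder},
\[
\|W''\|\lesssim\tau^{-1/2}\cD^{1/2},\qquad\|r-\Phi\cR\|\lesssim\tau^{-1/2}(\delta\cD^{1/2}+\cS^{1/2}),\qquad\|Z_1\|\lesssim\tau^{-1}\cD^{1/2}.
\]
Apply \eqref{Q0} and discard $(W,\mathsf BW'')\le0$. Use $\|W\|\lesssim\cE^{1/2}$ in the terms with $Z_1$, and $\|W\|\lesssim\tau^{1/2}\cD^{1/2}$ in all the others.
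\end{proof}

\subsection{Estimates of the highest-order derivatives}
The macroscopic dissipation comes from a compensating function in the sense of Kawashima \cite{Kaw}. We construct it from a rank condition, as in \cite{BZ}.

\begin{Lem}\label{lem:comp}
There is a quadratic form $\cI$, with $|\cI(z)|\lesssim\|z\|\|\nabla_xz\|$, such that $(\p_t+\xi\cdot\nabla_x)z=R$ implies
\[
\ddt\cI(z)+c\|P\nabla_xz\|^2\le C\|(I-P)\nabla_xz\|_\sigma^2+C\|R\|_*^2 .
\]
\end{Lem}

\begin{proof}
Take the Fourier transform in $x$, with variable $\zeta=|\zeta|\omega$. On $\cN$ define $\mathsf A=P(\xi\cdot\omega)$ and $\mathsf C=(I-P)(\xi\cdot\omega)$. If $a=(\alpha+\beta\cdot\xi+\gamma|\xi|^2)\sqrt\mu$ and $\mathsf Ca=0$, then $(\xi\cdot\omega)a\in\cN$, which forces $\gamma=0$ and $\beta=0$. In that case $\mathsf Aa=\alpha(\xi\cdot\omega)\sqrt\mu$, so $\mathsf{CA}a=0$ forces $\alpha=0$. By compactness, uniformly in $\omega$,
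\begin{equation}\label{kalman}
|a|_2\lesssim|\mathsf Ca|_2+|\mathsf{CA}a|_2\qquad(a\in\cN).
\end{equation}
Now let $a=P\hat z$, $b=(I-P)\hat z$ and $\varrho=|\zeta||b|_\sigma+|\hat R|_*$. When tested against $\sqrt\mu$ times polynomials of degree at most three, the equation reads
\[
\p_ta=-i|\zeta|\mathsf Aa+O(\varrho),\qquad\p_tb=-i|\zeta|\mathsf Ca+O(\varrho).
\]
Therefore $I_\zeta=|\zeta|\operatorname{Re}\big(\la b,i\mathsf Ca\ra+\eta\la\mathsf Ca,i\mathsf{CA}a\ra\big)$, with $0<\eta<1$, satisfies
\[
\p_tI_\zeta+|\zeta|^2\big(|\mathsf Ca|_2^2+\eta|\mathsf{CA}a|_2^2\big)\le C\eta|\zeta|^2|\mathsf Ca|_2|a|_2+C\varrho|\zeta||a|_2+C\varrho^2 .
\]
For a fixed small $\eta$, \eqref{kalman} and Young's inequality give $\p_tI_\zeta+c|\zeta|^2|a|_2^2\le C\varrho^2$. Let $\cI$ be the integral of $I_\zeta$ over $\zeta\in\R\times(2\pi\mathbb Z)^2$.
\end{proof}

\begin{Lem}\label{lem:top}
For a fixed small $\eta_0>0$, the functional $\cH_2=\cH_1+\|\nabla_x^2h\|^2+\eta_0\sum_{j=1}^3\cI(\p_jh)$ satisfies
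\[
\ddt\cH_2+c\big(\|g'\|_\sigma^2+\|\nabla_x^2h\|_\sigma^2\big)\le C\tau^{-2}\cK .
\]
\end{Lem}

\begin{proof}
Write \eqref{linear} as $(\p_t+\xi\cdot\nabla_x+L)h=S-\Lt h$. By \eqref{coeff} and \eqref{sizes},
\[
\|\nabla_x^2(S-\Lt h)\|_*\lesssim\tau^{-1}(\cS^{1/2}+\delta\cD^{1/2}).
\]
The energy identity for $\nabla_x^2h$ and \eqref{coercive} thus give
\begin{equation}\label{top1}
\ddt\|\nabla_x^2h\|^2+c\|(I-P)\nabla_x^2h\|_\sigma^2\le C\tau^{-2}\cK .
\end{equation}
Next, \eqref{decomp} gives $L_\Theta h=(L+\Lt)(g+h_{\ne})$. By $L=L(I-P)$, Poincar\'e's inequality and \eqref{coeff},
\[
\|\nabla_x(L_\Theta h)\|_*\lesssim\|g'\|_\sigma+\|(I-P)\nabla_x^2h\|_\sigma+\delta\tau^{-1}\cD^{1/2}.
\]
Lemma \ref{lem:comp}, with $z=\p_jh$ and $R=\p_j(S-L_\Theta h)$, now yields
\begin{equation}\label{top2}
\ddt\sum_j\cI(\p_jh)+c\|P\nabla_x^2h\|^2\le C\|g'\|_\sigma^2+C\|(I-P)\nabla_x^2h\|_\sigma^2+C\tau^{-2}\cK .
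\end{equation}
Add Lemma \ref{lem:zero} for $k=1$, \eqref{top1}, and $\eta_0$ times \eqref{top2}.
\end{proof}

\section{Decay rate}\label{sec4}

We shall multiply $\cH_0$ by $\tau$ and $\cH_2$ by $\tau^2$. Differentiating these weights produces the quantity
\begin{equation}\label{equiv}
\|V'\|^2+\|g\|^2+\tau\big(\|V''\|^2+\|g'\|^2+\|\nabla_x^2h\|^2\big)\approx\|h\|_\tau^2 .
\end{equation}
The equivalence follows from \eqref{decomp}, \eqref{coeff} and Poincar\'e's inequality. To absorb this quantity we split velocities, as in \cite{Caf,SG}. By \eqref{coercive}, separating $|\xi|\le\ell$ from $|\xi|>\ell$ gives
\begin{equation}\label{split}
|b|_2^2\le C\ell\,|b|_\sigma^2+e^{-2q\ell^2}|wb|_2^2\qquad(\ell\ge1).
\end{equation}

\begin{Lem}\label{lem:interp}
For every $\eta>0$,
$\ \|h\|_\tau^2\le\eta\cD+C_\eta\big(\tau^{-1}\|V\|^2+\tau^{-2}\cE\big)$.
\end{Lem}

\begin{proof}
We estimate the left side of \eqref{equiv}. Plancherel's theorem and the inequality $s+s^2\le\eta s^3+C_\eta$, with $s=\tau\zeta_1^2$, give
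\[
\|V'\|^2+\tau\|V''\|^2\le\eta\tau^2\|V'''\|^2+C_\eta\tau^{-1}\|V\|^2 .
\]
Taking $\ell=\eta\tau/C$ in \eqref{split} gives
\[
|b|_2^2\le\eta\tau|b|_\sigma^2+C_\eta\tau^{-3}|wb|_2^2 ,
\]
an inequality that is trivial when $\eta\tau<C$. Apply it to $b=g$, $g'$ and $\nabla_x^2h$. In each case $\|wb\|^2\lesssim\cE$. Finally use \eqref{sizes} for $V'''$ and rename $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Put
\[
\cF_1=\|wh\|_{H^2}^2+\tau\cH_0+\tau^2\cH_2 .
\]
We have $\tau^k[V]_k^2\lesssim\cE$ for $k\le2$, $\tau|\cI(\p_jh)|\lesssim\|h\|_\tau^2$, and $\|V-W\|\lesssim\|g\|$. Hence, by \eqref{Qk} and \eqref{equiv}, for small $\eta_0$ and $\delta$,
\begin{equation}\label{F1}
\cF_1+\tfrac12\cQ_0(W)\approx\cE .
\end{equation}
Add the weighted estimate \eqref{weighted}, $\tau$ times Lemma \ref{lem:zero} for $k=0$, and $\tau^2$ times Lemma \ref{lem:top}. Adding $c\tau^{-1}\|V\|^2$ to both sides, we get
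\[
\ddt\cF_1+c\cD\le C\big(\|h\|_\tau^2+\tau^{-1}\|V\|^2+\cK\big).
\]
Lemma \ref{lem:interp} and the bound $\|V\|^2\lesssim\cQ_0(W)+\tau^{-1}\cE$ turn this into
\begin{equation}\label{dF1}
\ddt\cF_1+c\cD\le C_2\,\tau^{-1}\cQ_0(W)+C\tau^{-2}\cE+C\cK .
\end{equation}
Fix $\nu\in(0,1]$ with $C_2\nu\le\frac18$, and set
\[
\cF=\cQ_0(W)+\nu\cF_1 .
\]
By \eqref{F1}, $\cF\approx\cE$ and $\cF\ge\frac12\cQ_0(W)$. Add Lemma \ref{lem:W} to $\nu$ times \eqref{dF1}. For small $\delta$, Young's inequality absorbs every occurrence of $\cD$ on the right, and we arrive at
\begin{equation}\label{master}
\ddt\cF+c\cD\le\Big(\frac1{4\tau}+\frac C{\tau^2}\Big)\cF+C\cS .
\end{equation}
By hypothesis, $\cF(0)\lesssim B^2$ and $\int_0^t\cS\,ds\lesssim B^2\tau^{1/2}$. An integration by parts gives $\int_0^t(1+s)^{-1/4}\cS\,ds\lesssim B^2\tau^{1/4}$. Gr\"onwall's inequality therefore yields
\[
\cF(t)\lesssim\tau^{1/4}\Big(\cF(0)+\int_0^t(1+s)^{-1/4}\cS\,ds\Big)\lesssim B^2\tau^{1/2}.
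\]
Integrating \eqref{master} then gives $\int_0^t\cD\,ds\lesssim B^2\tau^{1/2}$. In view of \eqref{sizes}, these two bounds are the assertion.
\end{proof}

\section{Stretched exponential decay for non-zero modes}\label{sec5}

\begin{proof}[Proof of \eqref{stretched}]
Let $F=\cM_\Theta+h^a+h$ be the solution constructed in Section \ref{sec2}. The function to be estimated is $z=F_{\ne}=h_{\ne}$. Since $\Gamma(\bar F-\sqrt\mu,\bar F-\sqrt\mu)$ has no non-zero mode,
\[
(\p_t+\xi\cdot\nabla_x+L)z=R,\qquad R=\big[\Gamma(F-\sqrt\mu,z)+\Gamma(z,\bar F-\sqrt\mu)\big]_{\ne}.
\]
We have $|F-\sqrt\mu|_2+|\cM_\Theta+h^a-\sqrt\mu|_\sigma\lesssim\eps$ for all $(t,x)$. Hence, by \eqref{trilinear},
\[
\|R\|_*\lesssim\eps\|z\|_\sigma+\|h\|_{H^2,\sigma}\|z\| .
\]
The operator $|\nabla_x|^{-1}$ is bounded on non-zero modes. So for small $\eta$,
\[
\cE_{\ne}:=\|z\|^2+\eta\,\cI(|\nabla_x|^{-1}z)\approx\|z\|^2 .
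\]
Combine the energy identity for $z$ with Lemma \ref{lem:comp} for $|\nabla_x|^{-1}z$, using $\|Lz\|_*\lesssim\|(I-P)z\|_\sigma$. For a fixed small $\eta$ we get $\ddt\cE_{\ne}+c\|z\|_\sigma^2\le C\|R\|_*^2$. For small $\eps$ it follows that
\[
\ddt\cE_{\ne}+c\|z\|_\sigma^2\le C\|h\|_{H^2,\sigma}^2\,\cE_{\ne} .
\]
Fix $T>0$. By \eqref{sol}, both $\int_0^T\|h\|_{H^2,\sigma}^2\,dt$ and $\sup_{t\le T}\|wz\|^2$ are at most $C\eps^2\sqrt{1+T}$. Use \eqref{split} with $\ell=(1+T)^{1/3}$ and apply Gr\"onwall's inequality on $[0,T]$:
\[
\|z(T)\|^2\lesssim\eps^2e^{C\sqrt{1+T}}\Big(e^{-cT/\ell}+\sqrt{1+T}\,e^{-2q\ell^2}\Big)\lesssim\eps^2e^{-cT^{2/3}} .
\]
Agmon's inequality $\|z\|_{L^\infty_xL^2_\xi}\lesssim\|z\|^{1/4}\|z\|_{H^2}^{3/4}$ and $\|z\|_{H^2}\lesssim\eps$ give \eqref{stretched}. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Appendix}

\subsection{Estimates on collision terms}
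We quote two published results. By Guo \cite[Corollary 1 and Lemma 5]{Guo}, $L$ is symmetric with kernel $\cN$, and
\begin{equation}\label{coercive}
|\la\xi\ra^{-1/2}b|_2\lesssim|b|_\sigma,\qquad\la Lb,b\ra\ge c|(I-P)b|_\sigma^2 .
\end{equation}
By Strain and Zhu \cite[Proposition 2.2 of the arXiv version]{SZ}, taken for one species, with no derivatives and no weight,
\begin{equation}\label{trilinear}
|\Gamma(a,b)|_*\lesssim|a|_\flat|b|_\sigma .
\end{equation}
Note that $|a|_\flat\lesssim\min(|a|_2,|a|_\sigma)$. The versions with Gaussian weights are also known \cite{SG,Wang}. For small $q$ they follow directly from the above.

\begin{Lem}\label{lem:weight}
There is $q_0\in(0,\frac18]$ such that, for $0\le q\le q_0$ and $w=e^{q|\xi|^2}$,
\begin{gather}
|w\Gamma(a,b)|_*\lesssim|a|_\flat|wb|_\sigma,\label{wtrilinear}\\
\min\big\{-\la w\Gamma(\sqrt\mu,b),wb\ra,\ \la wLb,wb\ra\big\}\ge c|wb|_\sigma^2-C|b|_\flat^2 .\label{garding}
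\end{gather}
\end{Lem}

\begin{proof}
By density we may assume that $\tilde b=wb$ lies in $C_c^\infty$. As $\Gamma(a,\cdot)$ is a differential operator of order two, $s\mapsto e^{s|\xi|^2}\Gamma(a,e^{-s|\xi|^2}\tilde b)$ is a quadratic polynomial. Multiplication by $e^{\pm i|\xi|^2}$ is bounded on the complexified $H_\sigma$, by the definition of its norm. So \eqref{trilinear} bounds the polynomial at $s=0,\pm i$, and hence bounds its coefficients. For $0\le q\le1$ this gives
\[
|w\Gamma(a,b)-\Gamma(a,\tilde b)|_*\lesssim q\,|a|_\flat|\tilde b|_\sigma ,
\]
with a constant independent of $q$. This proves \eqref{wtrilinear}. For small $q$ it also gives
\[
-\la w\Gamma(\sqrt\mu,b),\tilde b\ra\ge\la L\tilde b,\tilde b\ra+\la\Gamma(\tilde b,\sqrt\mu),\tilde b\ra-Cq|\tilde b|_\sigma^2\ge c|\tilde b|_\sigma^2-C|\tilde b|_\flat^2 .
\]
Now $|\tilde b|_\flat^2\le C\ell^{-1}|\tilde b|_\sigma^2+e^{2\ell^2}|b|_\flat^2$, and a large $\ell$ gives the first bound in \eqref{garding}. The second follows from $|w\Gamma(b,\sqrt\mu)|_*\lesssim|b|_\flat$.
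\end{proof}

\subsection{Burnett functions}

\begin{Lem}\label{lem:inverse}
Let $0\le q\le q_0$. Then $L$ is an isomorphism from $\{b:Pb=0,\ |wb|_\sigma<\infty\}$ onto $\{S:PS=0,\ |wS|_*<\infty\}$. The same holds for the linearization of $\Gamma$ at any Maxwellian close to $\mu$, and the inverse depends smoothly on the parameters of that Maxwellian.
\end{Lem}

\begin{proof}
Injectivity follows from \eqref{coercive}. For large $\Lambda$, the form $\la Lb,(w^2+\Lambda)\psi\ra$ is bounded and coercive on the first space, by \eqref{coercive} and Lemma \ref{lem:weight}. Given $S$, the Lax--Milgram theorem provides $b$ such that the functional $\psi\mapsto\la Lb-S,(w^2+\Lambda)\psi\ra$ vanishes whenever $P\psi=0$. This functional therefore equals $\la n,\psi\ra$ for some $n\in\cN$. The choice $\psi=n/(w^2+\Lambda)$ gives
\[
\int\frac{n^2}{w^2+\Lambda}\,d\xi=\la Lb-S,n\ra=0 .
\]
Hence $n=0$ and $Lb=S$. By \eqref{wtrilinear}, the nearby linearizations are small smooth perturbations of $L$ between the same two spaces.
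\end{proof}

\subsection{The linear Cauchy problem}
The following facts are standard for kinetic Fokker--Planck equations; compare \cite[Appendix A]{Deg}. Let $\mathcal V=L^2_x(L^2_\xi\cap H_\sigma)$.

\begin{Lem}\label{lem:cauchy}
{\rm(a)} If $z\in L^2(0,T;\mathcal V)$ and $(\p_t+\xi\cdot\nabla_x)z=R\in L^2(0,T;\mathcal V^*)$, then $z\in C([0,T];L^2_{x,\xi})$ and $\ddt\|z\|^2=2(R,z)$.

{\rm(b)} Let $\delta$ be small, $wh_0\in H^2_xL^2_\xi$ and $wS\in L^2(0,T;H^2_xH_\sigma^*)$. Then \eqref{linear} has exactly one solution with $wh\in C([0,T];H^2_xL^2_\xi)\cap L^2(0,T;H^2_xH_\sigma)$, and
\begin{equation}\label{weighted}
\ddt\|wh\|_{H^2}^2+c\|wh\|_{H^2,\sigma}^2\le C\|h\|_{H^2}^2+C\|wS\|_{H^2,*}^2 .
\end{equation}
\end{Lem}

\begin{proof}
(a) Cutoffs $\chi(\xi/n)$ and mollifiers in $x$ commute with $\p_t+\xi\cdot\nabla_x$, and converge strongly to the identity on $\mathcal V$ and $\mathcal V^*$. For the regularized functions the transport term lies in $L^2$, and the identity is the usual one for parabolic equations. Applied to differences, it shows that these functions converge in $C([0,T];L^2)$. The identity passes to the limit.

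(b) By \eqref{garding} and \eqref{coeff},
\[
(wL_\Theta h,wh)_{H^2}\ge c\|wh\|_{H^2,\sigma}^2-C\|h\|_{H^2}^2 .
\]
Replace $\xi\cdot\nabla_x$ by $(1+|\xi|^2/n)^{-1}(1-\Delta_x/n)^{-1}\xi\cdot\nabla_x$, which is bounded and skew-symmetric for the norm $\|w\,\cdot\|_{H^2}$. The variational theory of linear parabolic equations gives solutions that satisfy \eqref{weighted} uniformly in $n$. A weak limit solves \eqref{linear}. Part (a), applied to $w\p_x^\alpha h$ for $|\alpha|\le2$, gives continuity in time, \eqref{weighted} and uniqueness.
\end{proof}

\end{document}
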